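# The Expected Lifetime of Multi-Energy Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-energy Markov decision process, or VASS MDP, is a finite MDP whose transitions update integer counters that cannot be tested for zero. Its lifetime is the maximal expected number of steps before a counter becomes negative. We show that, as a function of the initial credit and up to an absolute constant factor, the lifetime can be any non-decreasing lower semicomputable function. Hence its finiteness is $\Sigma^0_2$-complete, as it is for Turing-complete probabilistic programs. We also settle the problem of deciding whether the lifetime is linear: it is solvable in polynomial time for two counters and undecidable for three. A lifetime that is not linear is $\Omega(n\log n)$, and this bound is tight.

## 1 Introduction

A system that stores several resources can be modeled by a finite Markov decision process whose transitions add integer vectors to a tuple of counters. The system terminates when some counter becomes negative. Brázdil, Kučera, and Novotný [8] studied such *energy MDPs (EMDPs)* with one counter, and named several counters and MDPs over vector addition systems with states (VASS) as the next step. With Chatterjee and Velan [7], they then investigated the expected number of steps before termination in the multi-counter model.

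The supremum of this expectation over all strategies is the longest lifetime that a controller can achieve. It is also the worst-case expected running time of a probabilistic program that has been abstracted into a VASS. The purpose of that abstraction is to gain decidability by giving up zero tests.

**Our Contribution.** Let $\mathit{Life}(s(x))$ be the maximal expected termination time from the state $s$ with counter values $x$. Let $L(n)$ be the largest lifetime of a configuration whose counters are at most $n$. We consider three questions.

**[Q1].** *Can we decide whether $L(n)\in O(n)$?*

**[Q2].** *If $L$ is not linear, how fast must it grow?*

**[Q3].** *Can we approximate $\mathit{Life}(s(x))$, or at least decide whether it is finite? Which functions occur as lifetimes?*

The first two questions come from [7]. They are answered there for strongly connected EMDPs, and more generally when the decomposition into maximal end components is acyclic. In that case linearity is decidable in polynomial time, and a non-linear lifetime is $\Omega(n^2)$. The general case was left open. Our answers are as follows.

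**[A1].** Linearity is decidable in polynomial time for two counters. For three counters it is undecidable, and no algorithm can even distinguish a linear lifetime from an infinite one.

**[A2].** In every dimension, $L$ is either $O(n)$ or $\Omega(n\log n)$. The rate $\Theta(n\log n)$ occurs.

**[A3].** The lifetime is obviously non-decreasing in the initial credit and computably approximable from below. Up to a constant factor, *there is no other restriction* on how it depends on the credit of one counter. Thus every probabilistic program, with zero tests and finitely branching nondeterminism, can be translated into an EMDP with 37 counters that has the same worst-case expected running time up to an absolute constant factor. Finiteness of the lifetime is $\Sigma^0_2$-complete, and a lifetime known to be finite cannot be computably bounded.

For the safe strategies of [8], we deduce undecidability for the expected total payoff, and for the expected mean payoff when the payoff is the current energy level. All our negative results concern unbounded quantities. They do not apply to the mean payoff of bounded transition rewards.

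*For the positive results*, we replace each maximal end component by the cone of its possible drifts. This gives a fluid process that is invariant under scaling. The real process can follow it through $\Omega(\log n)$ components before the fluctuations matter.

*For the negative results*, we store data in the *ratios* of the counters. In every round the controller may multiply the sum of the counters by at most a constant $K$, and the run continues with probability $1/K$. The full factor is obtained only by executing an instruction exactly, so cheating costs a part of the expected lifetime. This suffices for [A1]. For [A3] there is a further obstacle: a ratio that stores a large number can be falsified very cheaply. We therefore require a computation to be repeated many times before it pays off, and we use a register that limits the number of repetitions.

**Related Work.** In a strongly connected VASS without probabilities, the termination time is a polynomial of computable integer degree or is at least exponential [18]. Minimal expected termination times for one counter can be approximated [9]. Comparing extremal expected termination times with a threshold is Positivity-hard [16], which does not exclude approximation or a finiteness test. Ajdarów and Kučera [3] argue that expectations are not robust for VASS MDPs and study other asymptotic estimates instead; see also [2]. For general probabilistic programs, finiteness of the expected running time is $\Sigma^0_2$-complete [14].

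Undecidability is known for models in which empty counters change the transition probabilities, and can therefore be detected [1,12]. This cannot happen in an EMDP. Our growth argument is closer in spirit to the undecidability results for matrix products [5].

We use several existing ideas. That cycles between end components prevent a component-wise analysis of expected termination time is observed in [7]. Certifying a sequence of weak multiplications by its final result is central to [10]. Encoding two counters as $2^{-a}3^{-b}$ and checking claims in side branches is familiar from weighted timed games [6]. Perturbed computations are studied in [4], and fluid limits are standard in queueing theory [11].

## 2 Preliminaries

We write $|x|$ for the $\ell_1$-norm, $e_i$ for the unit vectors, and $r^+$ for $\max(r,0)$. Vectors are compared componentwise. A function $f$ with values in $[0,\infty]$ is *lower semicomputable* if the set of pairs $(n,q)$ with $q$ rational and $q<f(n)$ is recursively enumerable. It is given by a machine enumerating this set.

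**Definition 1 (EMDP).** A *$d$-dimensional EMDP* consists of a finite set of states, partitioned into *controllable* and *stochastic* ones, and a finite set of transitions $(s,u,t)$ with *updates* $u\in\mathbb Z^d$. Every state has an outgoing transition. Every stochastic state has a positive rational probability distribution on its outgoing transitions.

A *configuration* is a pair $s(x)$ with $x\in\mathbb N^d$. Taking a transition adds its update to $x$. A *strategy* selects transitions in controllable states, depending on the history and possibly at random. The random variable $\mathit{Term}$ is the number of steps until some counter first becomes negative.

**Definition 2 (Lifetime).** We put
$$\mathit{Life}(s(x))=\sup_\sigma \mathbb E^\sigma_{s(x)}[\mathit{Term}],\qquad L(n)=\max_s \mathit{Life}(s(n,\dots,n)).$$

The optimal expectation of $\min(\mathit{Term},h)$ is computable by backward induction, is monotone in $x$, and is attained by a deterministic strategy. Letting $h\to\infty$ gives the following.

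**Lemma 1.** *The lifetime is non-decreasing in $x$ and lower semicomputable, uniformly in the EMDP. Its defining supremum can be restricted to deterministic strategies.*

From now on, strategies are deterministic.

An *end component* is a strongly connected sub-MDP that has at least one transition and contains all transitions of its stochastic states. Maximal ones are called *MECs*, and they are computable in polynomial time.

Fix a memoryless strategy inside a MEC $M$. Each recurrent class of the resulting Markov chain has a *drift*, which is its mean update per step. Let $\Delta_M$ be the convex hull of all these drifts. It is the image, under the update map, of the polytope of stationary transition frequencies in $M$. We use two standard facts about finite MDPs [17].

- **(F1)** If $a\cdot\delta\le\gamma$ for all $\delta\in\Delta_M$, there is a function $h$ on states such that every step inside $M$ changes $a\cdot x+h(s)$ by at most $\gamma$ in expectation.
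- **(F2)** Every state of $M$ can be reached inside $M$ in bounded expected time. During $t$ steps in a recurrent class with drift $\delta$, the maximal deviation of the accumulated update from the line $i\mapsto i\delta$ has expectation $O(\sqrt t)$.

The last estimate follows from the Poisson equation and Doob's inequality. Call $M$ *decreasing* if some strictly positive vector $\omega_M$ satisfies $\omega_M\cdot\delta<0$ for all $\delta\in\Delta_M$.

**Lemma 2 ([7, Section 3]).** *Whether a MEC is decreasing is decidable in polynomial time. If some MEC is not decreasing, then $L(n)\in\Omega(n^2)$.*

We describe EMDPs by programs. In `loop {…}`, the controller decides before each iteration whether to perform it. Updates separated by commas form one transition. The command `halt` leads to a state whose only transition is a self-loop that decrements all counters.

## 3 The Results

The first theorem answers [Q1] and [Q2].

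**Theorem 1.** *For linear lifetime, we have the following:*

1. *Every EMDP satisfies $L(n)\in O(n)$ or $L(n)\in\Omega(n\log n)$. Some three-dimensional EMDP satisfies $L(n)\in\Theta(n\log n)$.*
2. *For $d\le2$, whether $L(n)\in O(n)$ is decidable in polynomial time.*
3. *For every $d\ge3$, this problem is $\Sigma^0_1$-complete. Moreover, from a two-counter machine one can compute a three-dimensional EMDP and a state $s$ such that $L(n)\in O(n)$ if the machine halts, and $\mathit{Life}(s(1,0,0))=\infty$ otherwise.*

The second theorem is a converse of Lemma 1.

**Theorem 2.** *There is an absolute constant $C$ with the following property. From a non-decreasing lower semicomputable function $f:\mathbb N\to[1,\infty]$ one can compute a 37-dimensional EMDP and a state $s$ such that:*

1. *$f(n)/C\le \mathit{Life}(s(n,0,\dots,0))\le Cf(n)$ for all $n$.*
2. *$n^{5/2}f(2n)/C\le L(n)\le C\,(n^3+n^{5/2}f(2n))$ for all $n\ge C$.*
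3. *The EMDP terminates almost surely from every configuration under every strategy.*

**Corollary 1.** *For 37-dimensional EMDPs, we have the following:*

1. *Whether $\mathit{Life}(s(x))<\infty$ is $\Sigma^0_2$-complete.*
2. *No algorithm outputs a finite upper bound on $\mathit{Life}(s(x))$ whenever this value is finite.*
3. *If $g$ is lower semicomputable, $g(1)\ge1$, and $g(n)/n^3$ is non-decreasing, then some EMDP has $L(n)\in\Theta(g(n))$.*

*Proof.* Membership in (1) follows from Lemma 1. For hardness, let $f$ be the constant $1+|W|$ for a given recursively enumerable set $W$; finiteness of $W$ is $\Sigma^0_2$-complete. For (2), let $f$ be one plus the halting time of a given machine, or $1$ if it does not halt. An upper bound would decide halting. For (3), take $f(n)=g(\nu)/\nu^{5/2}$ with $\nu=\max(1,\lfloor n/2\rfloor)$. ∎

For example, $L(n)$ can be $\Theta(n^\pi)$. It can also be finite for all $n$ and outgrow every computable function.

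Below, $C$ denotes a constant whose value may change between occurrences. It may depend on the EMDP in Sections 3.1 and 3.2, and it is absolute in Section 3.3.

### 3.1 EMDPs with Linear Lifetime

By Lemma 2, we may assume that all MECs are decreasing.

The *quotient* of the EMDP has a controllable node for each MEC and a node for each state outside the MECs. Its edges are the transitions that belong to no MEC. A *visit* is a part of a run that lasts until the next quotient edge has been taken or the run terminates. The quotient has no end component. Hence the expected number of visits is at most some constant $D$, for all initial configurations and strategies.

For a MEC $q$, let $K_q$ be the cone generated by $\Delta_q$. For the other nodes, let $K_q=\{0\}$. For real $x\ge0$, put
$$R_q(x)=\{y\ge0 : y-x\in K_q\}.$$
Every $y\in R_q(x)$ can be written as $x+\sum_\delta t_\delta\delta$, where $\delta$ ranges over the vertices of $\Delta_q$ and $t_\delta\ge0$. We call $\sum_\delta t_\delta$ the *duration* of this move. Taking the scalar product with $\omega_q$ shows that both $|y|$ and the duration are at most $B|x|$, for a constant $B\ge2$.

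In the *fluid process*, a visit to $q$ with the vector $x$ scores $|x|$. The controller then moves to some $y\in R_q(x)$, and a quotient edge is taken without changing $y$. The optimal expected score of $k$ visits satisfies $V_0=0$ and
$$V_{k+1}(q,x)=|x|+\max_{y\in R_q(x)}\mathit{Next}_q\,V_k(\cdot,y).$$
Here $\mathit{Next}_q$ is the maximum over the successors of a controllable node, the average over the successors of a stochastic node, and $0$ if there is no successor. The functions $V_k$ are positively homogeneous in $x$. Put $S_k=\max\{V_k(q,x): |x|=1\}$.

**Proposition 1.** *Suppose that all MECs are decreasing.*

1. *If $S_k<k$ for some $k$, then $L(n)\in O(n)$.*
2. *There are $c>0$ and $n_0$ such that $L(2n)\ge cn(S_k-D)$ whenever $n\ge n_0$ and $B^k\le n^{1/4}$.*

The proof is in Appendix A.1. By part 2, a linear lifetime forces $S_k$ to be bounded. Together with part 1, this gives
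$$L(n)\in O(n)\iff \sup_k S_k<\infty\iff S_k<k\text{ for some }k. \tag{1}$$
For each $k$, the condition $S_k<k$ is a sentence of linear real arithmetic. Hence linearity is in $\Sigma^0_1$.

*Proof of Theorem 1 (1).* If $L$ is not linear, then $S_k\ge k$ for all $k$. Taking $k=\lfloor\frac14\log_B n\rfloor$ in Proposition 1 gives $L(n)\in\Omega(n\log n)$.

For tightness, consider the following EMDP.

```
repeat forever:
    loop { x -= 1, y += 2;  z += 1 or z -= 1, each with probability 1/2 }
    loop { y -= 1, x += 1 }
    with probability 1/2: halt
```

Its MECs are decreasing. In the fluid process, every pass can double $x$ and is survived with probability $1/2$. Hence $S_k$ is unbounded, and $L(n)\in\Omega(n\log n)$.

Sample the walk of $z$ in advance, and let $T$ be the number of its steps until it becomes negative. For $n\ge1$, the reflection principle gives $\mathbb P(T>t)\le Cn/\sqrt t$, so $\mathbb E\min(T,a)\le Cn\sqrt a$. During pass $j$ we have $x+y\le\min(2^{j+1}n,\ 2n+T+1)$. The length of the pass, including a subsequent `halt`, is at most a constant times this bound. Reaching pass $j$ requires $j-1$ favorable coins that are independent of $T$. Therefore
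$$L(n)\le C\sum_{j\ge1}\min\bigl(n,\ n^{3/2}2^{-j/2}\bigr)\in O(n\log n).\qquad∎$$

*Proof of Theorem 1 (2).* Let $d=2$, adding an unused counter if necessary. First check that all MECs are decreasing. For each node $q$ and $i\in\{1,2\}$, define the *exchange rate*
$$r_q(i)=\max\{\xi_{3-i}:\xi\in K_q,\ \xi_i\ge-1\}.$$
It is finite, and it is computable by a linear program over transition frequencies. We claim that $S_k$ is bounded iff the following system of linear inequalities has a solution $g\ge0$:
$$g_q(i)\ge \mathit{Next}_q\bigl(1+g_{\cdot}(i)\bigr),\qquad g_q(i)\ge r_q(i)\,g_q(3-i).$$

Let $g$ be a solution and $\xi\in K_q$. Either $\xi\le0$, or for some $i$ we have $\xi_i<0$ and $0<\xi_{3-i}\le r_q(i)|\xi_i|$. In both cases $g_q\cdot\xi\le0$. Induction on $k$ now gives $V_k(q,x)\le|x|+g_q\cdot x$.

Conversely, suppose that $S_k$ is bounded, and put $g_q(i)=\lim_k V_k(q,e_i)-1$. The first inequality holds because $e_i\in R_q(e_i)$. If $r=r_q(i)>0$, then $re_{3-i}\in R_q(e_i)$, and hence $R_q(re_{3-i})\subseteq R_q(e_i)$. The second inequality follows by homogeneity.

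By (1), solving the system decides linearity. ∎

### 3.2 EMDPs with Three Counters

We now prove the hardness part of Theorem 1 (3). The counters are $x,y,b$. Their *mass* is $\mu=x+y+b$, and the stored number is $z=x/\mu$. For $\kappa\in\{0,\frac13,\frac12,1,2,3\}$, the operation $\mathit{Mul}(\kappa)$ is

```
loop { y -= 1, b += 1 }
loop { b -= 1, y += 12 }
loop { x -= 1, b += 2 }
loop { b -= 1, x += 6κ, y += 6 - 6κ }
```

The operation $\mathit{Test}$ consists of the last two loops of $\mathit{Mul}(1)$. The operation $\mathit{Reset}$ is $\mathit{Mul}(0)$ with $x$ and $y$ exchanged.

A *relaxed* execution allows real counter values and non-negative real iteration counts, provided that the counters stay non-negative. An execution is *lossless* if it multiplies the mass by exactly $12$.

**Lemma 3.** *Every relaxed execution of an operation multiplies the mass by at most $12$. If $\mu>0$, then:*

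- *$\mathit{Mul}(\kappa)$ has a lossless execution iff $\kappa z\le1$, and this execution stores $\kappa z$.*
- *$\mathit{Test}$ has a lossless execution iff $z=1$, and this execution stores $1$.*
- *$\mathit{Reset}$ always has a lossless execution, and this execution stores $1$.*

*Lossless executions are unique. From integer counters, they have integer iteration counts and take at least $\mu$ steps.*

*Proof.* Let $n_1,\dots,n_4$ be the iteration counts in $\mathit{Mul}(\kappa)$, and use primes for final values. We have $\mu'=\mu+11n_2+n_3+5n_4$ and $b'=b+n_1-n_2+2n_3-n_4$. Hence
$$12\mu-\mu'=11(y-n_1)+6(b+n_1-n_2)+11(x-n_3)+5b'.$$
All four terms are non-negative. They all vanish iff $n_1=y$, $n_2=b+y$, $n_3=x$, and $n_4=2x$. These counts give $(x',y',b')=12(\kappa x,\ \mu-\kappa x,\ 0)$, and they are admissible iff $\kappa x\le\mu$. For $\mathit{Test}$ we have $n_1=n_2=0$, so losslessness requires $y=b=0$. The claim for $\mathit{Reset}$ follows by symmetry. ∎

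Let $\mathcal A$ be a deterministic two-counter machine with counters $a_1,a_2$, both initially zero. We represent their values by $z=2^{-a_1}3^{-a_2}$, and put $p_1=2$, $p_2=3$. The EMDP has a state for every location of $\mathcal A$, and $s$ is the initial one.

- An increment of $a_i$ performs $\mathit{Mul}(1/p_i)$.
- At an instruction "if $a_i=0$ go to $\ell'$, else decrement $a_i$ and go to $\ell''$", the controller makes a claim.
  - If it claims zero, it performs $\mathit{Mul}(1)$. A fair coin then selects $\ell'$ or $\mathit{Audit}(\{p_{3-i}\})$.
  - If it claims non-zero, it performs $\mathit{Mul}(p_i)$. A fair coin then selects $\ell''$ or $\mathit{Audit}(\{2,3\})$.
- In $\mathit{Audit}(P)$, the controller performs $\mathit{Test}$ or $\mathit{Mul}(p)$ for some $p\in P$, and returns to $\mathit{Audit}(P)$.
- The final location of $\mathcal A$ leads to `halt`.

In addition, a random choice is inserted directly after *every* operation. With probability $11/12$, the run halts. With probability $1/24$, it proceeds as described. With probability $1/24$, it *restarts*: it performs $\mathit{Reset}$, with $s$ as the state to proceed to.

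*The case when $\mathcal A$ does not halt.* The controller makes true claims and executes every operation losslessly. In an audit, it multiplies $z$ up to $1$ and then repeats $\mathit{Test}$. From $s(1,0,0)$, operation number $j=0,1,\dots$ is reached with probability $12^{-j}$ and with mass $12^j$. Each $j$ contributes at least $1$ to the expected time, so the lifetime is infinite.

*The case when $\mathcal A$ halts after $h$ steps.* Start at the beginning of any operation, with mass $\mu>0$. Let $m_j$ be the expected mass at the beginning of operation $j$, counted as zero if that operation is not reached. By Lemma 3, $m_{j+1}\le m_j$. Put $R=3h+4$. We claim that there is $\theta<1$, independent of the configuration and the strategy, such that $m_R\le\theta\mu$.

We may assume that the controller never makes a counter negative during an operation, since leaving the loop instead cannot decrease $m_R$. Normalize $\mu$ to $1$ and allow relaxed executions. The random outcomes of $R$ operations form a finite tree, and there are finitely many ways to fix the claims and audit choices in this tree. For each of them, the admissible initial vectors and iteration counts form a compact polytope, on which $m_R$ is linear. So the maximum of $m_R$ is attained.

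Suppose that this maximum is $1$. Then, on every branch of the tree, all operations are lossless and the final location is not entered. Consider the branch that restarts after the first operation and then follows the simulation. After $\mathit{Reset}$ we have $z=1$, and $z$ represents the true counters as long as the claims are true. The final location is avoided, so there is a first false claim within $h$ steps.

Follow the branch that audits this claim and stays in the audit. When $\mathit{Audit}(P)$ is entered, we have $z\ge3^{-h}$, and $1/z$ is not a product of primes from $P$. At most $2h$ multiplications can be lossless, and they cannot lead to $z=1$. Hence one of the next $2h+1$ operations is not lossless. This contradiction proves the claim.

Applying the claim repeatedly gives $\sum_j m_j\le R\mu/(1-\theta)$. An operation begun with mass $\mu'$ takes $O(1+\mu')$ steps, including a subsequent `halt`, and operation $j$ is reached with probability at most $12^{-j}$. So the lifetime is $O(1+\mu)$. Starting in the middle of an operation changes only the constant. This completes the proof of Theorem 1. ∎

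Following [8], call a strategy *safe* if no compatible run makes a counter negative.

**Corollary 2.** *For three-dimensional EMDPs, it is undecidable whether the supremum over safe strategies is finite, for each of the following quantities:*

1. *the expected total payoff, with transition rewards in $\{0,1\}$;*
2. *the expected mean payoff, when the payoff of a step is the sum of the counters.*

*Proof.* In the EMDP above, give the self-loop of `halt` update zero and reward zero. Give all other transitions reward one, and start in $s(1,0,0)$. The total payoff is the number $N$ of steps before `halt`. The mean payoff is the mass at `halt`, which is at most $1+11N$. If $\mathcal A$ halts, both expectations are bounded. Otherwise, the lossless strategy is safe and every $j$ contributes at least $1$ to both. ∎

### 3.3 General EMDPs

We now prove Theorem 2. We first show how an EMDP executes a program over real registers. We then give the program and assemble the EMDP.

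**Register programs.** There are eight registers with values in $[0,1]$. An *instruction* is a non-empty rational polytope $P\subseteq[0,1]^8\times[0,1]^8$ that relates old and new values. A *program* is a finite graph whose edges carry instructions. All our programs use one fixed finite set of instructions.

A *perturbed run* is a path with instructions $P_1,\dots,P_t$, together with pairs $(p_i,q_i)\in P_i$. Its *error* is $\sum_{i<t}\|p_{i+1}-q_i\|_\infty$.

Put $\mathit{enc}(z)=(z,\mathbf 1-z)\in\mathbb R^{16}$, and let $\rho$ be a common denominator of the vertices of all instructions. We use two vectors $X,Y$ of 16 counters each, with *mass* $\mu=|X|+|Y|$. A *round* for $P$ passes through two controllable states.

1. The first has, for each vertex $(p,q)$ of $P$, a self-loop that subtracts $\rho\,\mathit{enc}(p)$ from $X$ and adds $2\rho\,\mathit{enc}(q)$ to $Y$.
2. The second has, for each $i$, a self-loop that subtracts $1$ from $Y_i$ and adds $2$ to $X_i$.

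**Lemma 4.**

1. *Suppose that $t$ consecutive rounds along a path of the program lead from mass $\mu_0$ to mass $\mu_t$ without termination. Then this path carries a perturbed run whose error $E$ satisfies $\mu_t\le4^t\mu_0e^{-E/256}$.*
2. *There is an absolute integer $w_*\ge1$ with the following property. If the entries of $(p,q)\in P$ are multiples of $2^{-b}$ and $w$ is a multiple of $2^bw_*$, then a round for $P$ can lead from $(X,Y)=(w\,\mathit{enc}(p),0)$ to $(4w\,\mathit{enc}(q),0)$.*

The proof is in Appendix A.2.

**The program for $f$.** Nondeterministic two-counter machines generate all recursively enumerable languages, effectively [15]. Let $\mathcal A$ be such a machine, with increments, decrements, zero tests, and output letters, that generates
$$\{\mathit{read}^n\,\mathit{amp}^j : j=0\text{ or }2^j<f(n)\}.$$

The registers are a unit $u$, a fee $v$, registers $r_1,r_2$ for the counters of $\mathcal A$, clocks $c_1,c_2$, an accumulator $a$, and the total $o$ of the fees paid. The program has a node called the *head*, with a self-loop carrying the identity instruction. From the head, it can also perform the following *cycle*.

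```
1. choose u and v arbitrarily, r1 := 0, r2 := 0, c1 := 0, a := 0
2. repeat
       c2 := 0
       repeat { c2 += u, a += v } until c2 = 1
       c1 += u
   until c1 = 1
3. follow a path of A from its initial to its final location:
       increment i:  ri += u        read:  identity
       decrement i:  ri -= u        amp:   a := 4a
       zero test i:  require ri = 0
4. require a = 1, o += v, and return to the head
```

Registers that an instruction does not mention are unchanged. An `until` condition is a guard on the exit edge, and repeating is always allowed. Every instruction implicitly requires its old and new values to lie in $[0,1]$.

The next lemma is the key step. It says that every cycle has a price, which is paid either as a fee or as error.

**Lemma 5.** *Let $f(n)<\infty$. Consider a complete cycle of a perturbed run, with length $\ell$, error $\varepsilon$, and at most $n$ reads. Let $v^*$ be the fee added in line 4. Then*
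$$v^*+\varepsilon\ \ge\ \frac1{100\,f(n)^2\,\ell}.$$

*Proof.* We may assume that $\varepsilon<1/(100\ell)$. Let $u_0$ be the unit chosen in line 1. From then on, $|u-u_0|\le\varepsilon$. Raising a clock from $0$ to $1$ takes at least $(1-\varepsilon)/(u_0+\varepsilon)$ iterations. The two loops are nested, so $\sqrt\ell\ge(1-\varepsilon)/(u_0+\varepsilon)$. It follows that $u_0\ge1/(2\sqrt\ell)$, and hence
$$\varepsilon\le u_0^2/25.$$

We show that the path in line 3 is a true computation of $\mathcal A$. Let $n_i$ be the number of increments minus the number of decrements of counter $i$ so far. We prove by induction along the cycle that $0\le n_i\le2/u_0$.

The quantity $r_i-n_iu$ is zero after line 1, and no later instruction of the cycle changes it. A perturbation of size $\eta$ changes it by at most $(1+n_i)\eta$. By the induction hypothesis, after the next instruction we have
$$|r_i-n_iu|\le(1+2/u_0)\,\varepsilon<u_0/8.$$
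Since $r_i\in[0,1]$ and $u\ge24u_0/25$, the integer $n_i$ again lies in $[0,2/u_0]$. The same inequality shows that $r_i=0$ implies $n_i=0$. So all decrements and zero tests are correct.

Consequently, the number $j$ of $\mathit{amp}$ instructions satisfies $2^j\le f(n)$. Each addition to $a$ is at most $v^*+\varepsilon$. The additions and the perturbations of $a$ are later multiplied by at most $4^j$. The guard in line 4 therefore gives
$$1\le4^j\bigl(\ell(v^*+\varepsilon)+\varepsilon\bigr)\le2f(n)^2\,\ell\,(v^*+\varepsilon).\qquad∎$$

Suppose that $t$ rounds contain $k$ complete cycles, of lengths $\ell_1,\dots,\ell_k$, each with at most $n$ reads. Let $E$ be the error given by Lemma 4. Since $o\in[0,1]$, the fees add up to at most $1+E$. By Lemma 5 and the Cauchy–Schwarz inequality,
$$k^2\le\Bigl(\sum_i\ell_i\Bigr)\Bigl(\sum_i\frac1{\ell_i}\Bigr)\le100\,t\,f(n)^2(1+2E).$$
The function $\sqrt{1+2E}\,e^{-E/256}$ is bounded, so
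$$4^{-t}\mu_t\,k\ \le\ C\mu_0\,f(n)\sqrt t. \tag{2}$$

**The EMDP.** Besides the 32 counters $X,Y$, there are input counters $I,I'$, fuel counters $F,F'$, and a counter $G$ of completed cycles. The first counter of the EMDP is $I$. The only transition from $s$ adds $w_*\mathit{enc}(0)$ to $X$ and $1$ to $F$. Three stages follow.

*Stage 1* produces fuel.

```
loop { loop { F -= 1, F' += 1 };  loop { F' -= 1, F += 4 };
       with probability 7/8: halt }
```

*Stage 2* follows the register program, starting at the head. To take an edge, the controller decrements $F$ and performs a round for the instruction of that edge. A $\mathit{read}$ edge also moves one unit from $I$ to $I'$, and the edge of line 4 also increments $G$. After each round, the run goes to Stage 3 with probability $3/4$. At the head, an additional self-loop moves one unit from $I'$ back to $I$; this self-loop is not a round.

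*Stage 3* converts the product of $G$ and the mass into time. Here $X_1$ and $X_9$ are the two counters of the first register.

```
loop { G -= 1;  loop { X1 -= 1, X9 += 1 };  loop { X9 -= 1, X1 += 1 } }
halt
```

Stages 1 and 2 are left almost surely, and every loop without a coin consumes a counter. This gives Theorem 2 (3).

*The upper bound.* Consider a configuration in a state other than $s$ with mass at most $\mu_0$, and with $F+F'\le F_0$, $G\le G_0$, $I'\le I_0$, and $I+I'\le n$. Assume that $\mu_0,F_0\ge1$ and $f(n)<\infty$. We claim that its lifetime is at most
$$C\bigl(I_0+\mu_0F_0(1+G_0)+\mu_0F_0^{3/2}f(n)\bigr). \tag{3}$$

Stage 3 takes at most $C(1+G)(1+\mu)$ steps, so (3) holds for configurations in that stage. Completing an unfinished round, or an unfinished iteration of Stage 1, takes linear time and changes the bounds only by constant factors. So we may assume that there is none.

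Iteration $i$ of Stage 1 is reached with probability at most $8^{1-i}$ and takes at most $C4^iF_0$ steps. Including a subsequent `halt`, this stage contributes at most $C(F_0+\mu_0)$.

A deterministic strategy fixes the number $i\ge0$ of iterations after which it enters Stage 2, if it does so at all. It gets there with probability $8^{-i}$ and with fuel at most $N=4^iF_0$. It then follows one fixed sequence of at most $N$ rounds. The sum $I+I'$ is invariant and $I$ is refilled only at the head, so every complete cycle has at most $n$ reads.

Round $t$ is reached with conditional probability at most $4^{1-t}$ and takes at most $C4^t\mu_0$ steps. The self-loop at the head is used at most $I_0$ times plus once per round. After round $t$ we have $G\le G_0+1+k$, where $k\le t$ is the number of complete cycles. By (2), entering Stage 3 at this moment contributes at most
$$C4^{-t}(2+G_0+k)(1+\mu_t)\le C\mu_0\bigl(1+G_0+f(n)\sqrt t\bigr).$$
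Summing over $t\le N$, Stages 2 and 3 contribute at most
$$I_0+8^{-i}\,C\mu_0\bigl(N(1+G_0)+N^{3/2}f(n)\bigr).$$
Since $N=4^iF_0$, this proves (3).

The upper bound in Theorem 2 (1) is the case of constant $\mu_0,F_0$ and $G_0=I_0=0$. For the upper bound in Theorem 2 (2), all four parameters are $O(n)$ and $I+I'\le2n$.

*The lower bound.* Start Stage 1 with $F=F_0\ge1$, $I+I'=n$, and $X=w_0\,\mathit{enc}(0)$, where $w_0$ is a positive multiple of $w_*$. Let the other counters be zero. Suppose that $\mathcal A$ generates $\mathit{read}^n\mathit{amp}^j$ in $h$ steps. Choose $u$ so that $1/u$ is a power of two and $1/u\ge\max(h,F_0)$. Put
$$v=u^24^{-j},\qquad k=1/v.$$

With these values, a cycle can be performed without error. Line 2 sets $a$ to $4^{-j}$, and line 3 raises it to $1$ while keeping $r_1,r_2\le hu\le1$. The cycle has at most $8u^{-2}$ instructions. It can be repeated $k$ times, after which $o=1$. All register values are multiples of $1/k$.

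In Stage 2, the controller first takes the identity edge $\log_2k$ times. This provides the divisibility required by Lemma 4 (2). It then performs the $k$ cycles, refilling $I$ before each of them. Let $T$ be the number of rounds used so far. We have
$$F_0\le T\le9ku^{-2},\qquad\text{and hence}\qquad k/\sqrt T\ge u\sqrt k/3=2^j/3.$$
Finally, the controller takes the identity edge $T$ more times.

For $T<t\le2T$, Stage 3 is entered after round $t$ with conditional probability $3\cdot4^{-t}$. At that moment $G=k$ and $X_1+X_9=4^tw_0$, so the stage can last at least $k4^tw_0$ steps.

To obtain $2T$ units of fuel, the controller performs the least sufficient number $i$ of iterations in Stage 1. Then $4^i\le8T/F_0$. The expected time is therefore at least
$$\Bigl(\frac{F_0}{8T}\Bigr)^{3/2}\cdot3Tkw_0\ \ge\ 8^{-3/2}\,w_0F_0^{3/2}\,2^j.$$

The supremum of the admissible values $2^j$ is at least $f(n)/2$, also when $f(n)=\infty$. Taking $w_0=w_*$ and $F_0=1$ gives the lower bound in Theorem 2 (1). Taking $w_0=w_*\lfloor n/w_*\rfloor$, $F_0=n$, and $I=I'=n$ gives the lower bound in Theorem 2 (2). ∎

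We leave open whether finiteness of the lifetime is decidable for two counters, and exactly which rates between $n\log n$ and $n^3$ occur for $L$.

# Technical Appendix

## A Proofs

### A.1 Proofs of Section 3.1

**Proof of Proposition 1 (1).** We first compare the real process with the fluid one for a fixed number of visits, and then iterate the comparison.

Write $K_q=\{\xi:a\cdot\xi\le0\text{ for all }a\in A_q\}$ with $A_q$ finite. Hoffman's theorem [13] states that the distance of a point from a non-empty polyhedron is at most a constant times the total violation of its defining inequalities. The constant depends only on their left-hand sides. Since $x\in R_q(x)$, we obtain
$$\operatorname{dist}(y,R_q(x))\le C\sum_{a\in A_q}\bigl(a\cdot(y-x)\bigr)^+\qquad\text{for all }x,y\ge0. \tag{4}$$
In particular, $R_q$ is Lipschitz in the Hausdorff distance. By induction, each $V_k$ is Lipschitz in $x$, and the maxima in its definition are attained.

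Consider a visit to a MEC $q$ that starts in $s(x)$. Let $\tau$ be the number of its steps inside $q$, and let $\xi$ be their total update. By (F1), a function $\omega_q\cdot x+h(s)$ decreases in expectation by a fixed positive amount in each of these steps. It is bounded below up to termination. Optional stopping gives
$$\mathbb E\,\tau\le C(1+|x|). \tag{5}$$

For $a\in A_q$, apply (F1) with $\gamma=0$. By the Doob decomposition, $a\cdot\xi$ is at most a constant plus the value at time $\tau$ of a martingale that starts at zero and has bounded increments. The second moment of that value is at most $C\,\mathbb E\,\tau$. Hence $\mathbb E(a\cdot\xi)^+\le C\sqrt{1+|x|}$.

Let $x'$ be the counter vector at the beginning of the next visit. By (4) and (5),
$$\mathbb E\operatorname{dist}(x',R_q(x))\le C\sqrt{1+|x|},\qquad \mathbb E|x'|\le C(1+|x|), \tag{6}$$
where runs without a next visit contribute zero. For a node that is not a MEC, $x'-x$ is bounded, so (6) holds as well.

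Fix an initial configuration $s(x)$ in a node $q$, and a strategy. Let $m_j$ be the expected norm of the counter vector at the beginning of visit $j$, counted as zero if there is no such visit. Thus $m_0=|x|$. Induction on $k$, using (6), the Lipschitz property of $V_k$, and Jensen's inequality, gives
$$\sum_{j<k}m_j\le V_k(q,x)+C_k\sqrt{1+|x|},$$
with $C_k$ independent of the configuration and the strategy.

Now fix $k$ with $S_k<k$; then $k\ge2$, because $S_1=1$. Choose $\theta$ with $S_k/k<\theta<1$. There is a constant $\beta$ such that $\sum_{j<k}m_j\le\theta k|x|+\beta$ for all configurations and strategies. Subtracting $m_0$ and averaging, we find $j\in\{1,\dots,k-1\}$ with
$$m_j\le\theta|x|+\beta.$$

Let $N\in[1,D]$ be the expected number of visits under the strategy. Put $A=k/(1-\theta)$ and $A'=\beta(1+A)$. We show by induction on $K$, simultaneously for all configurations and strategies, that
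$$\sum_{i<K}m_i\le A|x|+A'N.$$
This is clear for $K\le k$. For larger $K$, apply the induction hypothesis to the continuations from visit $j$. Together they account for at most $N-1$ expected visits. So the sum is at most
$$k|x|+\beta+Am_j+A'(N-1)\le A|x|+A'N.$$
Finally, (5) gives $\mathbb E\,\mathit{Term}\le C\bigl(N+\sum_im_i\bigr)\le C(1+|x|)$. ∎

**Proof of Proposition 1 (2).** Take a node $q$, a vector $x$ with $|x|=1$, and a deterministic fluid strategy whose expected score in $k$ visits is $S_k$. Let $\Lambda$ be the total duration of its moves. A move of duration $t$ increases the norm by at most $Ct$, and it is followed by at most $D$ visits in expectation. Hence
$$S_k\le D(1+C\,\mathbb E\Lambda). \tag{7}$$

Start the EMDP in a state of $q$ with the counters $\lceil nx\rceil+(n,\dots,n)$, which are at most $2n$. The controller follows the fluid strategy scaled by $n$, without looking at the actual counters. For the analysis, we let the run continue after termination.

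Put $r=\lceil\sqrt n\rceil$. A fluid move $\sum_\delta t_\delta\delta$ is implemented by $r$ repetitions of the following block. For each vertex $\delta$, the controller walks to a recurrent class with drift $\delta$ and makes $\lceil nt_\delta/r\rceil$ steps there. After the last block, it walks to the source of the quotient edge selected by the fluid strategy.

Condition on the sequence of quotient edges. This sequence is determined by the random choices outside the MECs, which are independent of those inside. It fixes all fluid moves.

Since $t_\delta\le B^k\le n^{1/4}$, each piece of a block has an intended length of $O(n^{3/4})$. So the intended trajectory stays within $O(n^{3/4})$ of the segments joining the scaled fluid vectors. These segments lie in the non-negative orthant.

By (F2), the maximal deviation of one piece from its intended course has expectation $O(n^{3/8})$. There are $O(k\sqrt n)$ pieces, and $k=O(\log n)$. The sum of all deviations therefore has expectation $O(n^{7/8}\log n)$.

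Every counter has a reserve of $n$. By Markov's inequality, for all sufficiently large $n$ the whole plan is completed before termination with conditional probability at least $1/2$. It then takes at least $n\Lambda$ steps. Averaging over the sequences of quotient edges gives $L(2n)\ge n\,\mathbb E\Lambda/2$, and (7) finishes the proof. ∎

### A.2 Proofs of Section 3.3

**Proof of Lemma 4.** *Part 1.* If $\mu_0=0$, the mass stays zero and any perturbed run will do. So assume $\mu_0>0$, and consider one round, leading from $(X,Y)$ with mass $\mu$ to $(X',Y')$ with mass $\mu'\ge\mu$.

By convexity, the first state subtracts $A=\alpha\,\mathit{enc}(p)\le X$ and adds $2\alpha\,\mathit{enc}(q)$ to $Y$, for some $\alpha\ge0$ and $(p,q)\in P$. These pairs $(p,q)$ form our perturbed run. The second state removes $Y+2\alpha\,\mathit{enc}(q)-Y'$ from $Y$ and adds twice that vector to $X$. Every encoding has norm $8$, so
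$$4\mu-\mu'=3|X-A|+2|Y|+|Y'|,\qquad X'-4\alpha\,\mathit{enc}(q)=(X-A)+2Y-2Y'.$$
Define the *loss* $\lambda\ge0$ by $\mu'=4\mu(1-\lambda)$. The two identities give
$$|X-\alpha\,\mathit{enc}(p)|\le2\lambda\mu,\qquad |X'-4\alpha\,\mathit{enc}(q)|\le8\lambda\mu',\qquad 8\alpha\ge(1-2\lambda)\mu. \tag{8}$$

For all $a,b\ge0$ and $p,q\in[0,1]^8$, we also have
$$b\,\|p-q\|_\infty\le|b\,\mathit{enc}(p)-a\,\mathit{enc}(q)|. \tag{9}$$
Indeed, in each coordinate,
$$b(p-q)=(1-q)(bp-aq)-q\bigl(b(1-p)-a(1-q)\bigr).$$

Now let $\mu$ be the mass between rounds $i$ and $i+1$. By (8), (9), and the triangle inequality,
$$\alpha_{i+1}\|p_{i+1}-q_i\|_\infty\le(8\lambda_i+2\lambda_{i+1})\,\mu.$$
If $\lambda_{i+1}\le1/4$, then $\alpha_{i+1}\ge\mu/16$, and hence
$$\|p_{i+1}-q_i\|_\infty\le128(\lambda_i+\lambda_{i+1}).$$
If $\lambda_{i+1}>1/4$, this inequality is trivial. Thus $E\le256\sum_i\lambda_i$, and
$$\mu_t=4^t\mu_0\prod_i(1-\lambda_i)\le4^t\mu_0e^{-E/256}.$$

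*Part 2.* By Carathéodory's theorem, $(p,q)$ is a convex combination of affinely independent vertices of $P$. For each such set of vertices, the coefficients are given by rational affine functions of $(p,q)$. Only finitely many such functions are needed for our fixed set of instructions. Let $\rho'$ be a common denominator of their coefficients, and put $w_*=\rho\rho'$.

If a vertex has coefficient $\beta$, then $w\beta/\rho$ is a non-negative integer. Taking the self-loop of each vertex that many times leads to $(X,Y)=(0,\ 2w\,\mathit{enc}(q))$. Emptying $Y$ in the second state then gives $(4w\,\mathit{enc}(q),\ 0)$. ∎
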